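# Two-Pomeron exchange and the transversity distribution at small $x$

Claude

*Autonomous unpublished manuscript*

PACS: 12.38.Bx, 12.39.-x, 13.88.+e

Keywords: partons, transversity, small $x$, Pomeron, quark mass.

## Abstract

Evolved quark models and high-energy resummations agree that the transversity $h_1$ is much smaller than the helicity distribution $g_1$ at small $x$. The steepest behaviour derived so far is $h_1\sim x^0$. We show that this ordering fails in perturbative QCD once the quark has a mass. The sum of the quark and antiquark transversities then contains a $1/x$ term. It is absent at leading order, and at order $\alpha_s$ it is given by a product of two dipole amplitudes. We compute its coefficient function for any mass and any number of colours. For an explicit weakly coupled spin-1/2 target we show that the term does not vanish. At large $N_c$, in the leading logarithmic approximation and below saturation, it grows like $x^{-1-2\omega_P}$ up to a power of $\ln(1/x)$, where $\omega_P=4\ln2\,\alpha_sN_c/\pi$. For this target $|h_1/g_1|$ rises as $x$ decreases.

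## 1 Introduction

At twist two, the quarks in a spin-1/2 hadron are described by the distributions $f_1$, $g_1$ and $h_1$. The transversity $h_1$ [1] is the only chiral-odd one. It does not mix with gluons under renormalization, and its one-loop splitting function vanishes linearly at $x=0$ [2].

Scopetta and Vento [3] evolved the Isgur–Karl and MIT bag models at leading order. They found that $h_1$ falls well below $g_1$ at small $x$, even when the two coincide at the hadronic scale (see also [4]). Later work has sharpened this conclusion. The splitting functions are known to three loops [5]. Kirschner, Mankiewicz, Schäfer and Szymanowski [6] obtained $h_1\sim x^0$ from the exchange of two reggeized quarks, together with a double-logarithmic term suppressed by a further power of $x$. Kovchegov and Sievert [7] found $h_1\sim x^{1-2\sqrt{\alpha_sN_c/2\pi}}$ for the valence distribution at large $N_c$. The same power has been obtained for the flavour singlet [8], and small-$x$ constraints of this kind are used in global fits [9]. By contrast, $g_1\sim x^{-3.66\sqrt{\alpha_sN_c/2\pi}}$ at large $N_c$ [10].

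These results for $h_1$ all come from quark exchange in the $t$ channel. A quark mass also allows purely gluonic exchange. Ref. [7] met a term linear in the mass that multiplies an ordinary dipole amplitude, and found that it cancels at lowest order.

Here we show that the cancellation fails at the next order, so that
$$h_1^+=h_1^q+h_1^{\bar q}$$
has a $1/x$ term. This is the combination that enters the structure function studied in [3]. The term is given for any quark mass in Eq. (15), and for a light quark in Eq. (21). Eqs. (29) and (33) give its size and its growth for a perturbative target. It is a full power of $x$ steeper than the leading term of [6], and at weak coupling almost two powers steeper than the result of [8].

The general mechanism is an old one. Gribov observed that two-Pomeron cuts feed forward helicity amplitudes that a single Pomeron cannot [11]. This has been applied to $g_2$ by Heimann and by Ivanov, Nikolaev, Pronyaev and Schäfer [12], and discussed for polarized $pp$ scattering [13]. Troshin noted, in a unitarization model, that $h_1$ could be as steep as $\ln x/x$ [14]. We know of no previous derivation of a $1/x$ term in $h_1$ from QCD. We use the $s$-channel description of parton distributions [15] and the two-component light-front formalism of [16]. Related three-particle wave functions of the photon are given in [17].

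## 2 The theoretical framework

We consider one flavour of mass $m$. The target moves along $+z$ with momentum $P^+$ and is polarized along a transverse unit vector $S$. We write $a^\pm=(a^0\pm a^3)/\sqrt2$ and $\psi_\pm=\frac12(1\pm\alpha_3)\psi$. Let $\xi$ be a unit spinor with $\alpha_3\xi=\xi$ and $\beta\,\Sigma\cdot s\,\xi=\xi$. The density of quarks with transverse polarization $s$ is
$$
q_s(x)=\frac{\sqrt2}{4\pi}\int dy^-e^{-ixP^+y^-}\langle PS|\psi_+^\dagger(y^-)\xi\,[y^-,0]\,\xi^\dagger\psi_+(0)|PS\rangle, \tag{1}
$$
where $[y^-,0]$ is the gauge link, and $h_1^q=q_S-q_{-S}$.

We take $y^-$ as the time variable and use the gauge $A^-=0$. The link is then a static colour source at a transverse position $x_0$. At small $x$, the operator $\mathcal O$ formed by $\xi^\dagger\psi_+$ and its link creates this source and a fast antiquark far from the target. Up to corrections suppressed by a power of $x$,
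$$
q_s(x)=\frac{\sqrt2P^+}{\pi}\int d^2x_0\,{\rm Re}\,\langle\Psi^\dagger(1-U)\Psi\rangle_S,\qquad
\Psi=\frac1{H+xP^+}\,\mathcal O|0\rangle. \tag{2}
$$
Here $H$ is the light-front Hamiltonian of the fast partons. The operator $U$ multiplies each parton by the Wilson line at its transverse position, and $\langle\ \rangle_S$ is the target average. Eq. (2) follows from Eqs. (12) and (14) of Hautmann and Soper [15] on doing the two time integrals. Their derivation is unchanged by the hermitian projector $\xi\xi^\dagger$. Gluons with minus momentum below a cutoff are included in the target average, which evolves with $Y=\ln(1/x)$ according to the Balitsky equations [18].

To compute $\Psi$ we define $\Phi=\beta\psi_-$ and $\tau_j=-i\beta\alpha_j$, $j=1,2$. On the subspace $\alpha_3=1$ the $\tau_j$ are Pauli matrices, $\tau_3=\Sigma_3$ is the helicity, and
$$\xi^\dagger\tau\,\xi=\hat z\times s\equiv n.$$
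With $\pi=p_\perp-gA_\perp$, the Dirac equation gives
$$
\psi_+=\frac1{\sqrt2\,p^-}(m-i\tau\cdot\pi)\Phi,\qquad
H_{\rm fermion}=(m+i\tau\cdot\pi)\frac1{2p^-}(m-i\tau\cdot\pi)+gA^+. \tag{3}
$$
Charge conjugation preserves the eigenvalues of $\alpha_3$ and $\beta\,\Sigma\cdot s$. The quark and antiquark distributions therefore involve the same wave functions, with conjugate Wilson lines.

**Two-particle states.** Let the fast fermion have position $x_1$ and transverse momentum $p$. Set $r=x_1-x_0$ and $\kappa=2xP^+p^-$. With the measure $dp^-d^2p/(2\pi)^3$, the lowest component of $\Psi$ is $2^{1/4}\psi_2\xi$, where
$$
\psi_2(\kappa,p)=\frac{m+i\tau\cdot p}{p^2+m^2+\kappa},\qquad
\psi_2(\kappa,r)=\frac{m+\tau\cdot\nabla}{2\pi}K_0\big(|r|\sqrt{m^2+\kappa}\big). \tag{4}
$$
In terms of the dipole operator $N_{ij}=1-{\rm tr}(V_{x_i}V^\dagger_{x_j})/N_c$, Eq. (2) becomes
$$
xq_s=\frac{N_c}{2\pi^2}\int d^2x_0\,d^2x_1\int_0^\infty d\kappa\,|\psi_2\xi|^2\,{\rm Re}\langle N_{01}\rangle_S. \tag{5}
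$$
At $m=0$, the sum over $s$ reproduces the weight $N_c/(3\pi^4|r|^4)$ of [15]. The spin-dependent part of $\int d\kappa|\psi_2\xi|^2$ is $n\cdot w_2$, with
$$
w_2(r)=\frac m{4\pi^2}\nabla\!\int_0^\infty\! d\kappa\,K_0^2\ \simeq\ -\frac{m}{2\pi^2}\frac r{|r|^4}\qquad(m|r|\ll1). \tag{6}
$$
The mass thus correlates the orientation of the dipole with the quark spin.

This correlation alone gives nothing. A rotation by $\pi$ about the $z$ axis reverses both $s$ and $S$, so only the $S$-odd part of a target average contributes to $h_1$. In $h_1^+$ a single dipole appears through
$$\int d^2x_0\,\langle N_{01}+N_{10}\rangle_S\quad\text{at fixed }r.$$
This function is even in $r$. The same rotation reverses $r$ and $S$, so it is also even in $S$. Equivalently, the spin-dependent forward dipole is a pure odderon [19].

All parton densities in Eq. (2) are translation invariant. Hence *every term linear in a dipole drops out of $h_1^+$, at any order*. In particular, no virtual correction is needed below.

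**Three-particle states.** At order $g$ there is also a gluon, with position $x_2$, transverse momentum $q$ and real polarization vector $e$. Let $\kappa_1=2xP^+p^-$ and $\kappa_2=2xP^+q^-$, and define
$$
\kappa=\kappa_1+\kappa_2,\quad \zeta=\frac{\kappa_2}\kappa,\quad \zeta'=1-\zeta,\quad \mu=\zeta\zeta'\kappa,\quad k=p+q,\quad \ell=q-\zeta k,
$$
$$
u=x_2-x_0,\qquad v=x_2-x_1=u-r,\qquad R=r+\zeta v.
$$
The momenta $(p,q)$ are conjugate to $(r,u)$, and $(k,\ell)$ to $(R,v)$. In units of $xP^+$ the energy denominator is
$$
\Delta=1+\frac{p^2+m^2}{\kappa_1}+\frac{q^2}{\kappa_2}=1+\frac{k^2+m^2}\kappa+\frac{\ell^2+\zeta^2m^2}\mu. \tag{7}
$$

The gluon can come from the static source, from the field $A_\perp$ inside $\psi_+$, or from the fermion. For a free gluon $A^+=q\cdot A_\perp/q^-$, and the source and the fermion carry opposite colour charges. In the normalization of Eq. (4), first-order perturbation theory gives the amplitude $gt^a\psi_3$, with the three terms in the order just listed:
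$$
\psi_3=\frac1\Delta\left[\frac{2e\cdot q}{\kappa_2}\psi_2(\kappa_1,p)-\frac{i\tau\cdot e}\kappa-\Gamma\,\psi_2(\kappa,k)\right], \tag{8}
$$
$$
\begin{aligned}
\Gamma&=\frac{2e\cdot q}{\kappa_2}-\frac i\kappa\,\tau\cdot e\,(m-i\tau\cdot k)+\frac i{\kappa_1}(m+i\tau\cdot p)\,\tau\cdot e\\
&=\frac1\mu\left[2\zeta'e\cdot\ell+\zeta(\tau\cdot\ell)(\tau\cdot e)+im\zeta^2\tau\cdot e\right].
\end{aligned}\tag{9}
$$

Let $G$, $J_a(r,u)$ and $J_b(R,v)$ be the Fourier transforms of
$$\frac1\Delta,\qquad\frac1{\kappa_2\Delta\,(p^2+m^2+\kappa_1)},\qquad\frac1{\mu\Delta\,(k^2+m^2+\kappa)}.$$
Put $W=\zeta'|r|^2+\zeta|u|^2=|R|^2+\zeta\zeta'|v|^2$. Schwinger parameters give
$$
\begin{aligned}
G&=\frac{\kappa_1\kappa_2}{16\pi^2}\int_0^\infty\frac{d\sigma}{\sigma^2}\exp\Big[-\sigma\Big(1+\frac{m^2}{\kappa_1}\Big)-\frac{\kappa W}{4\sigma}\Big],\\
J_b&=\frac1{16\pi^2}\int_0^\infty\frac{d\sigma}\sigma\int_0^\sigma\frac{d\sigma'}{\sigma'}
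\exp\Big[-\sigma\Big(1+\frac{m^2}\kappa\Big)-\frac{\kappa|R|^2}{4\sigma}-\frac{\sigma'\zeta^2m^2}\mu-\frac{\mu|v|^2}{4\sigma'}\Big].
\end{aligned}\tag{10}
$$
The function $J_a$ is obtained from $J_b$ by omitting the term $\zeta^2m^2$ and replacing $(\kappa,R,\mu,v)$ by $(\kappa_1,r,\kappa_2,u)$. In position space, $\chi=i\psi_3$ reads
$$
\begin{aligned}
\chi={}&2(m+\tau\cdot\nabla_r)\,e\cdot\nabla_uJ_a+\tau\cdot e\,\frac G\kappa\\
&-\big[2\zeta'e\cdot\nabla_v+\zeta(\tau\cdot\nabla_v)(\tau\cdot e)-m\zeta^2\tau\cdot e\big](m+\tau\cdot\nabla_R)J_b.
\end{aligned}\tag{11}
$$

From now on transverse vectors are also read as complex numbers, $a=a_1+ia_2$ and $\nabla=\partial_1+i\partial_2$. A bar denotes complex conjugation, and a dot still denotes the Euclidean scalar product. Then
$$
\tau\cdot a=\begin{pmatrix}0&\bar a\\a&0\end{pmatrix},\qquad
\chi=\begin{pmatrix}B&\bar A\\A&\bar B\end{pmatrix},\qquad
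\chi^\dagger\chi=|A|^2+|B|^2+\tau\cdot(2AB).
$$
There is no $\tau_3$ term, so $g_1$ receives no contribution. From Eq. (11), $A=\bar eA_1+eA_2$ and $B=m(eB_1+\bar eB_2)$, where
$$
\begin{aligned}
A_1&=\nabla_r\nabla_uJ_a-\nabla_R\nabla_vJ_b,\\
A_2&=\nabla_r\bar\nabla_uJ_a-\zeta'\nabla_R\bar\nabla_vJ_b+G/\kappa+m^2\zeta^2J_b,\\
B_1&=\bar\nabla_uJ_a-\bar\nabla_vJ_b,\\
B_2&=\nabla_uJ_a-\zeta'\nabla_vJ_b+\zeta^2\nabla_RJ_b.
\end{aligned}\tag{12}
$$

The gluon phase space supplies the factor $g^2C_F\,dq^-/(4\pi q^-)$, and $d\kappa_1d\kappa_2/\kappa_2=d\kappa\,d\zeta/\zeta$. After summing over $e=1,i$, the spin-dependent density that replaces $n\cdot w_2$ in Eq. (5) is $\alpha_sC_F\,n\cdot w_3\,d^2x_2$, with
$$
w_3(u,v)=4m\int_0^\infty d\kappa\int\frac{d\zeta}\zeta\,(A_1B_1+A_2B_2). \tag{13}
$$
By the Fierz identity, the three-particle state scatters with
$$
U=\frac{N_c^2(1-N_{02})(1-N_{21})-(1-N_{01})}{N_c^2-1}. \tag{14}
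$$
Only the product $N_{02}N_{21}$ survives in $h_1^+$. Conjugating the Wilson lines in it amounts to exchanging $x_0$ and $x_1$, that is, $u$ and $v$. With $n=\hat z\times S$ we obtain
$$
xh_1^+=-\frac{\alpha_sN_c^2}{2\pi^2}\int d^2x_0\,d^2x_1\,d^2x_2\;n\cdot\big[w_3(u,v)+w_3(v,u)\big]\,{\rm Re}\langle N_{02}N_{21}\rangle_S. \tag{15}
$$

Eq. (13) diverges at $\zeta=0$. In that limit $\psi_3\to(2e\cdot q/q^2)[\psi_2(p)-\psi_2(k)]$, so the density tends to the two-particle density times $|r|^2/(\pi^2|u|^2|v|^2)$. Its spin-dependent part is odd under $u\leftrightarrow v$ and cancels in Eq. (15) at each $\kappa$. The cutoff can therefore be removed. Eq. (15) is the complete $1/x$ term of $h_1^+$ at this order, for any $m$ and $N_c$.

## 3 Results

It remains to show that Eq. (15) does not vanish and to find its dependence on $x$. We do this in three steps:

i) we evaluate the kernel for a light quark;

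ii) we compute $h_1^+$ at lowest order for a perturbative target;

iii) we sum the leading logarithms of $x$ for that target.

**The kernel for a light quark.** To first order in $m$ we may set $m=0$ in Eq. (12). Write
$$c=\frac1{4\pi^2},\qquad K_0=K_0(\sqrt{\kappa W}),\qquad M(W)=-2\,\partial_WK_0.$$
After one derivative with respect to $u$ or $v$, the $\sigma'$ integral in Eq. (10) is elementary. This gives
$$
\begin{gathered}
\nabla_uJ_a=-\frac{cK_0}{\bar u},\qquad \nabla_vJ_b=-\frac{cK_0}{\bar v},\qquad \frac G\kappa=c\,\zeta\zeta'M,\\
\nabla_RJ_b=-\frac{cR}2\int_W^\infty\frac{dW'\,M(W')}{W'-|R|^2}.
\end{gathered}\tag{16}
$$
The last relation is obtained by integrating the second in $|v|$ and then differentiating in $R$. Using $1/u-1/v=-r/(uv)$ and $R=r+\zeta v$, we find
$$
\begin{aligned}
A_1&=cM\Big(\frac{\zeta'r}{\bar u}-\frac R{\bar v}\Big),&
B_1&=cK_0\frac r{uv},\\
A_2&=-cM\frac{\zeta'r^2}{uv},&
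B_2&=-cK_0\Big(\frac1{\bar u}-\frac{\zeta'}{\bar v}\Big)+\zeta^2\nabla_RJ_b.
\end{aligned}\tag{17}
$$

The $\kappa$ integrals are derivatives of
$$\int_0^\infty d\kappa\,K_0(\sqrt{\kappa W})K_0(\sqrt{\kappa W'})=\int_0^\infty\frac{d\sigma}{(\sigma+W)(\sigma+W')}.$$
They are
$$
\int d\kappa\,MK_0=\frac1{W^2},\qquad
\frac12\int_W^\infty\frac{dW'}{W'-|R|^2}\int d\kappa\,M(W)M(W')=\frac{\lambda(t)}{W^3}, \tag{18}
$$
where $t=\zeta\zeta'|v|^2/W\le1$. In the second one we integrate over $W'$ and substitute $y=\zeta\zeta'|v|^2/(\sigma+W)$, which gives
$$
\begin{aligned}
\lambda(t)&=\frac2{t^3}\int_0^tdy\,y^2\,\frac{y-1-\ln y}{(1-y)^2}\\
&=\frac2{t^3}\Big[2t+\frac{t^2}2-\frac{t(2-t)}{1-t}\ln t+2{\rm Li}_2(1-t)-\frac{\pi^2}3\Big].
\end{aligned}\tag{19}
$$
Eq. (13) becomes
$$
w_3=-\frac m{4\pi^4}\int d\zeta\left[\frac{2\zeta'}\zeta\frac{r|r|^2}{|u|^2|v|^2W^2}+\frac{r(u-\zeta'r)}{u|v|^2W^2}-\frac{\zeta\zeta'r^2R\,\lambda(t)}{uv\,W^3}\right]. \tag{20}
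$$

Two limits check this expression. As $\zeta\to0$ it reproduces the soft factor found above, which is the kernel of dipole evolution. As $v\to0$ the integrand, with its prefactor, tends to $w_2(r)\,(1+\zeta'^2)/(2\pi^2\zeta|v|^2)$. This is the splitting function for $q\to qg$ with the correct normalization.

We now use
$$\int_0^1\frac{d\zeta}{W^2}=\frac1{|r|^2|u|^2},\qquad
\int_\delta^1\frac{\zeta'\,d\zeta}{\zeta W^2}=\frac1{|r|^4}\Big[\ln\frac{|r|^2}{\delta|u|^2}-1\Big]+O(\delta),$$
and symmetrize in $u$ and $v$. The cutoff $\delta$ cancels, and we arrive at
$$
\boxed{\;xh_1^+=\frac{\alpha_sN_c^2\,m}{4\pi^6}\int d^2x_0\,d^2x_1\,d^2x_2\;(\hat z\times S)\cdot\mathcal K(u,v)\;{\rm Re}\langle N_{02}N_{21}\rangle_S\;} \tag{21}
$$
with $r=u-v$ and
$$
\mathcal K(u,v)=\frac r{|r|^2|u|^2|v|^2}\ln\frac{|v|^2}{|u|^2}-\frac{F(u,v)+F(v,u)}2, \tag{22}
$$
$$
F(u,v)=\frac{r^2}{uv}\int_0^1d\zeta\,\zeta'\left[\frac1{\bar v\,W^2}+\frac{\zeta R\,\lambda(t)}{W^3}\right]. \tag{23}
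$$

The kernel is homogeneous of degree $-5$. We next show that $F$ cannot cancel its logarithm. Since
$$\frac{y-1-\ln y}{(1-y)^2}=\sum_{j\ge0}\frac{(1-y)^j}{j+2}\le\frac12-\ln y,$$
we have $0<\lambda(t)\le1-\ln t\le4t^{-1/4}$. Also $|R|^2\le W$. The modulus of the integrand in Eq. (23) is therefore at most
$$\frac{\zeta'}{|v|W^2}+\frac{4(\zeta\zeta')^{3/4}}{|v|^{1/2}W^{9/4}}.$$
Fix the longest side of the triangle $x_0x_1x_2$. This bound gives $F=O(|u|^{-2})$ as $u\to0$, $F=O(|v|^{-2})$ as $v\to0$, and $F=O(1)$ as $r\to0$. Hence, uniformly,
$$
\mathcal K=\frac r{|r|^2|u|^2|v|^2}\ln\frac{|v|^2}{|u|^2}+O\!\left(\frac1{|u|^2|v|^2(|u|+|v|)}\right). \tag{24}
$$

The logarithm has a simple origin. The gauge link radiates gluons up to $\kappa_2\sim1/|u|^2$. The antiquark cannot radiate beyond its own momentum, $\kappa\sim1/|r|^2$. The two ends of the dipole therefore carry different gluon clouds, and a $C$-even exchange can detect the orientation in Eq. (6).

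Eq. (24) also shows that Eq. (21) converges for a target of finite size. At short distances $N_{02}N_{21}=O(|u|^2|v|^2)$ up to logarithms. At long distances each dipole needs one end inside the target, and configurations larger than $L$ contribute $O(\ln L/L)$. No renormalization is needed, in agreement with the absence of gluon mixing.

**A perturbative target.** We take a weakly coupled analogue of a nucleon with a meson cloud. It consists of two independent colour singlets made of heavy constituents, a quark–scalar-diquark core and a meson. They act as dipoles of sizes $\rho_1$ and $\rho_2$, with random orientations, centred at $0$ and $d$. We assume
$$\rho_1,\rho_2\ll|d|\ll1/m,\ 1/\Lambda_{\rm QCD}.$$

A spin-1/2 light-front wave function with $S$ and $P$ waves has the form $(f_0+f_1\tau\cdot\hat d)\xi$, as in Eq. (4). At fixed $|d|$, the direction of $d$ is then distributed as
$$
1+\eta\;n\cdot\hat d,\qquad \eta=\frac{2f_0f_1}{f_0^2+f_1^2}. \tag{25}
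$$
This is the usual sideways distortion of a transversely polarized state [20], and it gives $\langle n\cdot d\rangle=\eta|d|/2$. For longitudinal polarization the distribution does not depend on the spin. The Wilson line averages of this target therefore give no $1/x$ term in $g_1$, at any order.

With two-gluon exchange, the dipole amplitude on the first cluster is
$$
N^{(1)}_{ij}=\frac{\alpha_s^2C_F}{N_c}\left\langle\ln^2\frac{|x_i-\rho/2|\,|x_j+\rho/2|}{|x_i+\rho/2|\,|x_j-\rho/2|}\right\rangle_{|\rho|=\rho_1}
\simeq\frac{\alpha_s^2C_F}{2N_c}\,\rho_1^2\,T^{(1)}_{ij}, \tag{26}
$$
where
$$T^{(1)}_{ij}=\frac{|x_i-x_j|^2}{|x_i|^2|x_j|^2}.$$
The last form of Eq. (26) holds for $|x_i|,|x_j|\gg\rho_1$. The functions $N^{(2)}$ and $T^{(2)}$ are defined in the same way about the point $d$.

Spin dependence requires at least two gluons from each cluster. At this order $N_{ij}=(\varphi^a_i-\varphi^a_j)^2/4N_c$, where $\varphi^a$ is the sum of the eikonal phases of the two clusters. Each cluster is a colour singlet, so the part of the average that depends on $d$ is
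$$
\langle N_{02}N_{21}\rangle=N^{(1)}_{02}N^{(2)}_{21}+N^{(2)}_{02}N^{(1)}_{21}+\frac{Z^{(1)}Z^{(2)}}{N_c^2-1},\qquad Z=N_{02}+N_{21}-N_{01}. \tag{27}
$$
The first two terms contribute equally, because $\mathcal K$ is symmetric.

Both here and in the resummation we need the integral
$$
\int d^2x_0\,d^2x_1\,d^2x_2\;\mathcal K\,\big(T^{(1)}_{02}\big)^{\gamma_1}\big(T^{(2)}_{21}\big)^{\gamma_2}=C(\gamma_1,\gamma_2)\,\frac d{|d|^{2\gamma_1+2\gamma_2}}. \tag{28}
$$
The form of the right-hand side follows from rotational covariance and scaling. By Eq. (24), a region of size $\epsilon$ (or $1/\epsilon$ at infinity) contributes $\epsilon^a$ up to logarithms, with the following exponents.

| Region | Exponent $a$ |
|---|---|
| $x_2\to x_0$ | $2\gamma_1$ |
| $x_0\to0$, or $x_2\to0$, or both | $2-2\gamma_1$ |
| $x_1,x_2\to0$ | $2-2\gamma_1+2\gamma_2$ |
| $x_0,x_1\to0$ | $4-2\gamma_1$ |
| all three points $\to0$ | $1-2\gamma_1+2\gamma_2$ |
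| all three coalesce elsewhere, or all go to infinity | $2\gamma_1+2\gamma_2-1$ |
| one or two points go to infinity | at least $1$ |

The remaining singular regions follow by exchanging $x_0\leftrightarrow x_1$, $0\leftrightarrow d$ and $\gamma_1\leftrightarrow\gamma_2$. So the integral converges absolutely, and $C$ is analytic, in the convex domain $\mathcal D$ where the real parts satisfy
$$0<\gamma_i<1,\qquad|\gamma_1-\gamma_2|<\tfrac12,\qquad\gamma_1+\gamma_2>\tfrac12.$$

The lowest order corresponds to $\gamma_1=\gamma_2=1$. Only the second row of the table and its mirror image then diverge. These divergences are logarithmic, and Eq. (26) cuts them off at $\rho_1$ and $\rho_2$. Put $L_i=\ln(|d|^2/\rho_i^2)$, with both of order $L\gg1$.

One parton near each cluster gives $O(L^2)$. The leading term comes from two partons near one cluster and the third near the other. For $x_0,x_2$ near $0$ and $x_1$ near $d$, Eq. (24) gives
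$$\mathcal K=\frac d{|d|^4|u|^2}\Big[\ln\frac{|d|^2}{|u|^2}+O(1)\Big].$$
The three integrals, the first taken at fixed $u$, are
$$
\int d^2x_0\,T^{(1)}_{02}\simeq2\pi\ln\frac{|u|^2}{\rho_1^2},\qquad
\int d^2x_1\,T^{(2)}_{21}\simeq\pi L_2,\qquad
\int_{\rho_1<|u|<|d|}\frac{d^2u}{|u|^2}\ln\frac{|d|^2}{|u|^2}\ln\frac{|u|^2}{\rho_1^2}=\frac\pi6L_1^3.
$$
Their product is $\pi^3L_1^3L_2/3$. The mirror region gives $-\pi^3L_1L_2^3/3$.

For the last term of Eq. (27), the Schwarz inequality gives $|Z|\le2\sqrt{N_{02}N_{21}}$ for each cluster. The product $Z^{(1)}Z^{(2)}$ thus supplies a factor $|u|^2|v|^2$, which removes the singularities of $\mathcal K$ at $u=0$ and $v=0$. Only a single logarithm remains, from $x_2\to0$ or $x_2\to d$.

Collecting the factors in Eqs. (21) and (25)–(27), we find
$$
\boxed{\;h_1^+(x)=\frac1x\,\frac{\alpha_s^5C_F^2}{48\pi^3}\,\frac{\eta\,m\,\rho_1^2\rho_2^2}{|d|^3}\Big[L_1L_2\,(L_1^2-L_2^2)+O(L^3)\Big].\;} \tag{29}
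$$
This holds for any $N_c$. It is non-zero at large $L$ for any fixed $L_1/L_2\neq1$. The $1/x$ term is therefore present in perturbative QCD.

**The dependence on $x$.** We now keep all terms $\alpha_s^5(\alpha_sY)^j$ at large $N_c$. Each dipole operator then obeys the Balitsky–Kovchegov equation [18]. The product $N_{02}N_{21}$ is already of order $\alpha_s^4$, so only the linear (BFKL) part of that equation is needed. The last term of Eq. (27) is suppressed by $1/N_c^2$.

We use the known BFKL amplitude at fixed impact parameter [21]. After the average over orientations, and to leading power in the size of the cluster, it has the form
$$
N^{(k)}_{ij}=\alpha_s^2\int d\nu\,\phi(\nu)\,e^{\omega(\nu)Y}\big(\rho_k^2T^{(k)}_{ij}\big)^{\frac12+i\nu},\qquad
\omega(\nu)=\frac{2\alpha_sN_c}\pi\Big[\psi(1)-{\rm Re}\,\psi\big(\tfrac12+i\nu\big)\Big]. \tag{30}
$$
Here $\psi$ is the digamma function. The weight $\phi$ is integrable, analytic near the real axis and not identically zero. The function $\omega$ has a unique, non-degenerate maximum $\omega(0)=\omega_P$.

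Eq. (30) fails within a distance $\rho_k$ of a cluster. By the table, those regions are suppressed by $\rho_k/|d|$ when ${\rm Re}\,\gamma_i=\frac12$. To leading power, therefore,
$$
xh_1^+=\frac{\alpha_s^5N_c^2}{4\pi^6}\,\frac{\eta\,m\,\rho_1\rho_2}{|d|}\int d\nu_1d\nu_2\;\Omega(\nu_1,\nu_2)\,e^{-i\nu_1L_1-i\nu_2L_2}\,e^{[\omega(\nu_1)+\omega(\nu_2)]Y}, \tag{31}
$$
with $\Omega=\phi(\nu_1)\phi(\nu_2)\,C(\frac12+i\nu_1,\frac12+i\nu_2)$.

We must exclude the possibility that $C$ vanishes identically. Take $\gamma_1=1-\varepsilon$, with $\gamma_2$ fixed between $\frac12$ and $1$. For small $\varepsilon>0$ this point lies in $\mathcal D$. The strongest singularity as $\varepsilon\to0$ comes from the logarithm in Eq. (24), in the region $x_0,x_2\to0$. The successive integrals are
$$
\int d^2x_0\,\big(T^{(1)}_{02}\big)^{\gamma_1}\simeq\frac{2\pi}\varepsilon|u|^{2\varepsilon},\qquad
\int_{|u|<|x_1|}\frac{d^2u}{|u|^{2-2\varepsilon}}\ln\frac{|x_1|^2}{|u|^2}\simeq\frac\pi{\varepsilon^2},
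$$
$$
\int d^2x_1\,\frac{x_1}{|x_1|^{4-2\gamma_2}|x_1-d|^{2\gamma_2}}=\frac\pi{1-\gamma_2}\,\frac d{|d|^2}.
$$
The remainder in Eq. (24) gives at most a double pole. Hence
$$
C(\gamma_1,\gamma_2)=\frac{2\pi^3}{(1-\gamma_1)^3(1-\gamma_2)}+O\big((1-\gamma_1)^{-2}\big). \tag{32}
$$
The domain $\mathcal D$ is connected and contains $(\frac12,\frac12)$. The Taylor series of $\Omega$ at $\nu_1=\nu_2=0$ is therefore not zero.

Laplace's method expands the integral in Eq. (31) as
$$e^{2\omega_PY}\sum_{j\ge1}c_j(L_1,L_2)\,Y^{-j},$$
where the $c_j$ are polynomials. They cannot all vanish. To see this, let $\Omega_0$ be the lowest non-zero homogeneous part of the Taylor series of $\Omega$. A differential operator in $L_1,L_2$ with constant coefficients multiplies the integrand by $\overline{\Omega_0}$, and it acts on the expansion term by term. The leading coefficient of the new expansion is a Gaussian integral of $|\Omega_0|^2$, which is positive. It would be zero if every $c_j$ vanished.

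Let $c_p$ be the first non-zero polynomial. For all cluster sizes outside the curve $c_p(L_1,L_2)=0$,
$$
\boxed{\;h_1^+(x)\ \propto\ \frac{m}{\ln^p(1/x)}\left(\frac1x\right)^{1+2\omega_P},\qquad\omega_P=\frac{4\ln2\;\alpha_sN_c}\pi.\;} \tag{33}
$$
This holds in the BFKL window, $\omega_PY\gg1$ with $\alpha_s^2e^{\omega_PY}\ll1$. The table compares it with the earlier results, up to factors that vary more slowly than any power.

| Distribution and mechanism | Small-$x$ behaviour |
|---|---|
| $h_1$, leading-order evolution of a soft input [3, 4] | $x$ |
| $h_1$, double logarithms at large $N_c$ [6, 7, 8] | $x^{1-2\sqrt{\alpha_sN_c/2\pi}}$ |
| $h_1$, two reggeized quarks [6] | $x^0$ |
| $g_1$, double logarithms at large $N_c$ [10] | $x^{-3.66\sqrt{\alpha_sN_c/2\pi}}$ |
| $h_1^+$, two Pomerons, Eq. (33) | $m\,x^{-1-2\omega_P}$ |

Finally, evolution in $Q^2$ does not remove the new term. The moments of the one-loop kernel [2] are analytic for ${\rm Re}\,N>-1$. An input that behaves like $x^{-1-\omega}$ with $\omega\ge0$ therefore keeps its power, and is multiplied by
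$$
\left[\frac{\alpha_s(Q^2)}{\alpha_s(\mu_0^2)}\right]^{C_F\,[4\psi(2+\omega)-4\psi(1)-3]/\beta_0},\qquad\beta_0=\frac{11N_c-2n_f}3. \tag{34}
$$
For $\omega=0$ and $N_c=n_f=3$ the exponent is $4/27$.

There is no conflict with Soffer's inequality [22]. In the window above, $xf_1$ is of order $\alpha_s^2e^{\omega_PY}$, while $xh_1^+$ is of order $\alpha_s(\alpha_s^2e^{\omega_PY})^2$. The tensor charge involves $h_1^q-h_1^{\bar q}$ and receives nothing from Eq. (15).

## 4 Conclusions

The suppression of $h_1$ relative to $g_1$ at small $x$ is a property of massless evolution. With a quark mass, $h_1^q+h_1^{\bar q}$ carries the same leading power $1/x$ as the unpolarized sea. A single dipole cannot produce this term, which is why leading-order analyses do not see it. We have computed its coefficient function at the first order where it appears, and shown that it is non-zero for a perturbative target. For that target it grows with the intercept of the two-Pomeron cut, and at weak coupling it overtakes $g_1$.

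The calculation has definite limits. It is perturbative and does not include spontaneous chiral symmetry breaking. Eq. (33) holds at large $N_c$, to leading logarithmic accuracy and below saturation, and we have not determined the integer $p$. We have not treated the valence combination.

For the nucleon, the spin-dependent part of $\langle N_{02}N_{21}\rangle$ is a non-perturbative quantity that we have not evaluated. Our example shows that no symmetry forces it to vanish. The factor $m$ makes the perturbative effect small for $u$ and $d$ quarks, and we do not claim that it is visible at present energies. That suppression is weaker for strange quarks and for the constituent quarks of the models in [3], to which Eq. (15) applies with its full mass dependence.
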